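\documentclass[alphabetic]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[claim]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[claim]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Ram}{{\mathrm{Ram}}}
\newcommand{\Sym}{{\mathrm{Sym}}}

\numberwithin{equation}{section}

\title{A Short Proof of Entin's Theorem on Automorphism Groups and Minimal Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entin proved that every finite group $G$ is the automorphism group of a finite extension of a given global field, with no more ramified places than are needed to realize arbitrarily large symmetric or alternating groups as Galois groups over that field. We give a short, self-contained proof.

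The original argument rests on a theorem of Entin and Tsang on normalizer quotients, whose proof goes through the Cornulier-Sambale realization of $G$ as an outer automorphism group. We replace all of this by a direct construction. The wreath product $S_m\wr G$ acts on the points of $G\times\{1,\ldots,m\}$ together with one orbit of subsets, and the normalizer of its base group is found by comparing sizes of orbits.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether every finite group $G$ is a Galois group over $\Q$. The Minimal Ramification Problem is the quantitative form of this question, in which one looks for a realization of $G$ with as few ramified places as possible. The expected answer was formulated by Boston and Markin \cite{BoMa09}. For the symmetric groups, Bary-Soroker and Schlank \cite{BaSc20} proved that four places suffice.

Much more can be said if the extension need not be Galois. By the work of E. Fried and Koll\'ar \cite{FrKo78} and M. Fried \cite{Fri80}, every finite group has the form $\Aut(K/\Q)$ for a number field $K$. Another proof is due to Geyer \cite{Gey83}, and more general base fields were treated by Takahashi \cite{Tak80}, Legrand and Paran \cite{LePa18} and Deschamps and Legrand \cite{DeLe21}.

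Entin \cite{Ent24} brought the two problems together. Let $F$ be a global field, and write $\Ram(K/F)$ for the set of places of $F$ that ramify in a finite extension $K$. For a finite group $\Gamma$, let $r_F(\Gamma)$ be the least value of $|\Ram(L/F)|$ among the Galois extensions $L/F$ with group $\Gamma$, or $\infty$ if there are none. The purpose of this note is to give a simpler proof of the main result of \cite{Ent24}, which is the following

\begin{thm}[{\cite[Theorem 1]{Ent24}}]\label{thm: main}
For every global field $F$ and every finite group $G$ there is a finite extension $K/F$ with $\Aut(K/F)\cong G$ and
$$|\Ram(K/F)|\le r:=\liminf_{n\to\infty}\,\min(r_F(S_n),r_F(A_n)).$$
Moreover, $[K:F]$ can be taken arbitrarily large.
\end{thm}

\begin{rem}
The statement in \cite{Ent24} is printed with $\Aut(K)$. Its proof and its applications there concern $\Aut(K/F)$, as above. The last assertion of Theorem \ref{thm: main} gives infinitely many non-isomorphic extensions, a refinement indicated in \cite[Remark 1.3]{Ent24}.
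\end{rem}

The difficulty of Theorem \ref{thm: main} is group-theoretic. For all large $n$ and for $\Gamma=S_n$ and $\Gamma=A_n$, one needs a subgroup $H\leqslant\Gamma$ with $N_\Gamma(H)/H\cong G$. In \cite{Ent24} this is quoted from Entin and Tsang \cite{EnTs24}, who proved it in answer to a question of M\"uller. Their proof, the only earlier one we know of, has three main parts. The first is a theorem of Cornulier and Sambale \cite{Sam24}, which builds a finite group $C$ with $\Out(C)\cong G$ out of a free nilpotent group of exponent $p$. The second establishes further properties of $C$, among them that it is centerless and indecomposable. The third determines the normalizer in $\Sym(C)$ of the inner holomorph of $C$, using a parametrization of its regular subgroups.

Our construction of $H$ (Proposition \ref{prop: group} below) needs none of these and quotes no other result. It uses only that a permutation normalizing $H$ permutes the orbits and the point stabilizers of $H$. One argument covers both choices of $\Gamma$ and all $G$, including the groups of order $1$ and $2$.

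For completeness we also derive the unconditional application to number fields.

\begin{thm}[{\cite[Theorem 2(i)]{Ent24}}]\label{thm: nf}
For every number field $F$ and every finite group $G$ there is a finite extension $K/F$ with $\Aut(K/F)\cong G$ and $|\Ram(K/F)|\le 4[F:\Q]$.
\end{thm}

We prove Theorem \ref{thm: main} in \S\ref{sec: proof} and Theorem \ref{thm: nf} in \S\ref{sec: nf}. The conditional results and the function field result of \cite{Ent24} depend on \cite{EnTs24} only through the existence of $H$, so Proposition \ref{prop: group} can be used there too. We do not revisit their arithmetic ingredients.

\subsection{Extensions of arbitrary fields}

The index of our subgroup $H$ grows with $n$. As a result the next theorem also follows at once, without the linear disjointness arguments and case distinctions of its original proof.

\begin{thm}[{\cite[Theorem 4]{Ent24}}]\label{thm: general}
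Suppose that for infinitely many $n$ at least one of $S_n,A_n$ is a Galois group over the field $F$. Then every finite group is isomorphic to $\Aut(K/F)$ for infinitely many non-isomorphic finite extensions $K/F$.
\end{thm}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: general}}
\label{sec: proof}

As in \cite{Ent24}, we find $K$ inside a Galois extension by means of the following well-known

\begin{prop}\label{prop: galois}
If $L/F$ is a finite Galois extension with group $\Gamma$ and $H\leqslant\Gamma$, then $\Aut(L^H/F)\cong N_\Gamma(H)/H$.
\end{prop}

\begin{proof}
For $\gamma\in\Gamma$ we have $\gamma(L^H)=L^{\gamma H\gamma^{-1}}$, so $\gamma$ preserves $L^H$ exactly when it normalizes $H$. The restriction map $N_\Gamma(H)\to\Aut(L^H/F)$ has kernel $H$. It is onto because every $F$-automorphism of $L^H$ extends to $L$.
\end{proof}

Apart from the bound on the index, the next statement is \cite[Corollary 1.2]{EnTs24}. The new part of this note is its proof.

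\begin{prop}\label{prop: group}
For every finite group $G$ there is an $n_0$ with the following property. If $n\ge n_0$ and $\Gamma\in\{S_n,A_n\}$, then $\Gamma$ has a subgroup $H$ with $N_\Gamma(H)/H\cong G$ and $[\Gamma:H]\ge n$.
\end{prop}

\begin{proof}
Fix an integer $m$ and pairwise distinct integers $k_g$ $(g\in G)$ with $1<k_g<m/2$. Let $X=G\times\{1,\ldots,m\}$, and call the sets $X_g=\{g\}\times\{1,\ldots,m\}$ its \emph{columns}. With $G$ acting on $X$ by $a(g,i)=(ag,i)$, put
$$B=\prod_{g\in G}\Sym(X_g),\qquad W=B\rtimes G\leqslant\Sym(X).$$
Let $Y$ be the family of all images under $W$ of the subset
$$y_0=\{(g,i)\in X:\,i\le k_g\}.$$
Each $y\in Y$ meets the columns in sets whose sizes are the numbers $k_g$, in some order.

Set $n_0=|X|+2|Y|+1$. For $n\ge n_0$ we may identify $\{1,\ldots,n\}$ with a disjoint union $X\sqcup Y\sqcup Z$, where $|Z|>|Y|\ge 2$. The actions of $W$ on $X$ and $Y$ make $W\times\Sym(Z)$ a subgroup of $S_n$. Define
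$$N=(W\times\Sym(Z))\cap\Gamma,\qquad H=(B\times\Sym(Z))\cap\Gamma.$$
The projection $N\to W$ is onto, since a sign can be corrected by a transposition of $Z$, and $H$ is the preimage of $B$. Hence $H$ acts on $X\sqcup Y$ as the full group $B$, and
$$H\trianglelefteq N,\qquad N/H\cong W/B\cong G.$$
To prove that $N_\Gamma(H)=N$, we take $\sigma\in N_\Gamma(H)$ and show in three steps that $\sigma\in W\times\Sym(Z)$.

\medskip\noindent
{\bf (i).} \emph{$\sigma$ preserves each of $X,Y,Z$ and permutes the columns.}
The orbits of $H$ in $X$ are the columns, which have size $m$. The orbit of $y\in Y$ consists of all subsets of $X$ that meet each column in as many points as $y$ does, so it has size $\prod_g\binom m{k_g}>m$. The set $Z$ is a single orbit, because $H$ contains all even permutations of $Z$, and it is larger than $Y$. The assertion follows, since $\sigma$ maps each orbit of $H$ onto an orbit of the same size.

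\medskip\noindent
{\bf (ii).} \emph{For every $y\in Y$, the point $\sigma(y)\in Y$ is the subset $\{\sigma(x):x\in y\}$ of $X$.}
The stabilizer $H_y$ acts on $X$ as
$$B_y=\prod_{g\in G}\big(\Sym(X_g\cap y)\times\Sym(X_g\setminus y)\big).$$
Its orbits in $X$ are therefore the sets $X_g\cap y$, of size less than $m/2$, and the sets $X_g\setminus y$, of size greater than $m/2$. So for all $x\in X$ and $y\in Y$,
\begin{equation}\label{eq: membership}
x\in y\iff |H_y\cdot x|<m/2.
\end{equation}
Since $\sigma H_y\sigma^{-1}=H_{\sigma(y)}$, the permutation $\sigma$ maps $H_y\cdot x$ onto $H_{\sigma(y)}\cdot\sigma(x)$. By (\ref{eq: membership}), $x\in y$ if and only if $\sigma(x)\in\sigma(y)$.

\medskip\noindent
{\bf (iii).} \emph{The restriction $\sigma|_X$ lies in $W$.}
By the definition of $Y$ there is a $w\in W$ with $\sigma(y_0)=w(y_0)$. By (i) and (ii), the permutation $w^{-1}\sigma|_X$ of $X$ permutes the columns and maps the subset $y_0$ onto itself. Different columns contain different numbers of points of $y_0$, so this permutation preserves every column. Thus $\sigma|_X\in wB\subset W$.

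\medskip
By (ii) and (iii), $\sigma$ acts on $X\sqcup Y$ as an element of $W$. Hence $\sigma\in N$, and $N_\Gamma(H)/H=N/H\cong G$. Finally, $H$ preserves $X$ while $\Gamma$ is transitive on the subsets of size $|X|$, so $[\Gamma:H]\ge\binom n{|X|}\ge n$.
\end{proof}

Several features of this proof have precedents. Adding one large orbit $Z$, in order to reach every large degree and the alternating group, is the device of \cite[Lemma 4.1]{EnTs24}. Encoding $G$ by the translates of one object that distinguishes its elements is a familiar idea, and the relators of the Cornulier-Sambale group are chosen in this way. Wreath products are implicit in \cite{Fri80, Gey83, LePa18}, as explained in \cite[\S 2]{Ent24}. There the wreath product is the Galois group $\Gamma$ itself, whereas here the orbit $Y$ lets us recover it as a normalizer inside $S_n$ or $A_n$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
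For infinitely many $n$ there is a Galois extension $L/F$ with group $\Gamma\in\{S_n,A_n\}$ and $|\Ram(L/F)|\le r$. If $r<\infty$, this holds because a sequence in $\{0,1,\ldots,\infty\}$ with a finite lower limit attains it infinitely often. If $r=\infty$, the condition on ramification is empty, and every $S_n$ is a Galois group over every global field by Hilbert's Irreducibility Theorem \cite[Chapters 13 and 16]{FrJa08}.

Take any such $n\ge n_0$, let $H\leqslant\Gamma$ be given by Proposition \ref{prop: group}, and put $K=L^H$. Proposition \ref{prop: galois} gives $\Aut(K/F)\cong G$. A place that is unramified in $L$ is unramified in $K$, so $|\Ram(K/F)|\le r$. The degree $[K:F]=[\Gamma:H]$ is at least $n$, which can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $G$ be a finite group. By the hypothesis and Propositions \ref{prop: galois} and \ref{prop: group}, for infinitely many $n$ there is a finite extension $K/F$ with $\Aut(K/F)\cong G$ and $[K:F]\ge n$. Extensions of different degrees are not isomorphic.
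\end{proof}

\subsection{An alternative approach to Proposition \ref{prop: group}}

The size of $n_0$ plays no role in the theorems. If $|G|=d$, the choice $\{k_g\}=\{2,\ldots,d+1\}$, $m=2d+3$ gives $n_0=2^{O(d^2)}$. One can trade self-containedness for a smaller family $Y$ by quoting Frucht's theorem \cite{Fru39} that $G\cong\Aut(\Delta)$ for some finite simple graph $\Delta=(V,E)$ with $V\neq\emptyset$. Take $X=V\times\{1,2,3\}$, with columns indexed by $V$, and
$$B=S_3^V,\qquad W=B\rtimes\Aut(\Delta),\qquad Y=\big\{\{(u,i),(v,j)\}:\,\{u,v\}\in E,\ 1\le i,j\le 3\big\}.$$
Let $|Z|\ge 10$ and define $N$ and $H$ as before. The orbits of $H$ in $X$, $Y$ and $Z$ have sizes $3$, $9$ and $|Z|$ respectively, which gives (i). A point $x\in X$ belongs to $y\in Y$ exactly when $H_y$ fixes $x$, and using this in place of (\ref{eq: membership}) gives (ii). A permutation of $X$ that permutes the columns and preserves $Y$ induces an automorphism of $\Delta$, so it lies in $W$, which gives (iii). Thus Proposition \ref{prop: group} holds with $n_0=3|V|+9|E|+10$.

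Frucht's theorem was used to construct fields in \cite{FrKo78} and in the sketch \cite[\S 3.1]{Ent24}. The latter adjoins radicals to a particular $S_n$-extension and does not address Theorem \ref{thm: main}. That normalizers of intransitive groups can encode graphs is known in computational group theory; see \cite{CJR22} for a reduction that goes through linear codes.

\section{Number fields: proof of Theorem \ref{thm: nf}}
\label{sec: nf}

The arithmetic input is the bound $r_\Q(S_n)\le 4$ for all $n$, due to Bary-Soroker and Schlank \cite[Theorem 1.5]{BaSc20}. The deduction in \cite{Ent24} uses a strengthened form of it, with infinitely many linearly disjoint realizations of each $S_n$. Because Theorem \ref{thm: main} also allows alternating groups, one realization is enough.

\begin{proof}[Proof of Theorem \ref{thm: nf}]
Let $n>\max(4,[F:\Q])$ and choose a Galois extension $L/\Q$ with group $S_n$ and $|\Ram(L/\Q)|\le 4$. The group $\Gamma=\Gal(LF/F)$ embeds in $S_n$ with index $[L\cap F:\Q]<n$. The action of $S_n$ on the cosets of $\Gamma$ therefore has a nontrivial kernel, which contains $A_n$ because $n\ge 5$. Hence $\Gamma$ is $S_n$ or $A_n$. Every place in $\Ram(LF/F)$ lies above a place in $\Ram(L/\Q)$, and $F$ has at most $[F:\Q]$ places above each place of $\Q$. So $\min(r_F(S_n),r_F(A_n))\le 4[F:\Q]$ for all large $n$, and Theorem \ref{thm: main} applies.
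\end{proof}

\begin{thebibliography}{BoMa09}

\bibitem[BaSc20]{BaSc20}
L. Bary-Soroker and T. M. Schlank, \emph{Sieves and the minimal ramification problem}, J. Inst. Math. Jussieu \textbf{19} (2020), 919--945.

\bibitem[BoMa09]{BoMa09}
N. Boston and N. Markin, \emph{The fewest primes ramified in a $G$-extension of $\Q$}, Ann. Sci. Math. Qu\'ebec \textbf{33} (2009), 145--154.

\bibitem[CJR22]{CJR22}
M. S. Chang, C. Jefferson and C. M. Roney-Dougal, \emph{Computing normalisers of intransitive groups}, J. Algebra \textbf{605} (2022); arXiv:2112.00388.

\bibitem[DeLe21]{DeLe21}
B. Deschamps and F. Legrand, \emph{\`A propos d'une version faible du probl\`eme inverse de Galois}, Acta Arith. \textbf{197} (2021), 55--76.

\bibitem[Ent24]{Ent24}
A. Entin, \emph{Automorphism groups of finite extensions of fields and the minimal ramification problem}, arXiv:2408.12441 (2024).

\bibitem[EnTs24]{EnTs24}
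A. Entin and C. Tsang, \emph{Normalizer quotients of symmetric groups and inner holomorphs}, arXiv:2408.07133 (2024).

\bibitem[Fri80]{Fri80}
M. Fried, \emph{A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. \textbf{80} (1980), 386--388.

\bibitem[FrJa08]{FrJa08}
M. D. Fried and M. Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[FrKo78]{FrKo78}
E. Fried and J. Koll\'ar, \emph{Automorphism groups of algebraic number fields}, Math. Z. \textbf{163} (1978), 121--123.

\bibitem[Fru39]{Fru39}
R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem[Gey83]{Gey83}
W.-D. Geyer, \emph{Jede endliche Gruppe ist Automorphismengruppe einer endlichen Erweiterung $K|\Q$}, Arch. Math. \textbf{41} (1983), 139--142.

\bibitem[LePa18]{LePa18}
F. Legrand and E. Paran, \emph{Automorphism groups over Hilbertian fields}, J. Algebra \textbf{503} (2018), 1--7.

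\bibitem[Sam24]{Sam24}
B. Sambale, \emph{Characterizing inner automorphisms and realizing outer automorphisms}, preprint (2024).

\bibitem[Tak80]{Tak80}
T. Takahashi, \emph{On automorphism groups of global fields}, S\=ugaku \textbf{32} (1980), 159--160.

\end{thebibliography}

\end{document}
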